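\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\PT}{\mathcal{PT}}

\title[Torelli theorems for Prym--Tyurin varieties]{Torelli theorems for Prym--Tyurin varieties coming from coverings of elliptic curves}
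\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H40, 14H30, 14K10, 14C34}
\keywords{Prym--Tyurin variety, Torelli theorem, cyclic covering}

\begin{document}

\begin{abstract}
A ramified cyclic covering of odd prime degree $p$ of an elliptic curve, together with a subgroup of order $p$ of that curve, determines a Prym--Tyurin variety of exponent $p$. Valdebenito Sep\'ulveda proved that the resulting Prym--Tyurin maps are generically finite, apart from two small cases. We prove that they are injective, for all local monodromies, as soon as the dimension exceeds $2p$. We also compute the degree whenever the map is generically finite. It is $1$, except for two families where it is $16$ and $4$.
\end{abstract}

\maketitle

\section{Introduction}

A curve is determined by its Jacobian, and the same question arises for every construction of principally polarized abelian varieties (ppavs) from curves. We study it for the Prym--Tyurin varieties of odd prime exponent $p$ introduced by Valdebenito Sep\'ulveda in \cite{V}.

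Let $h:C\to E$ be a cyclic covering of degree $p$ of a complex elliptic curve, with $m\ge2$ branch points, and let $\xi\in E[p]$ be non-zero. The point $h^*\xi$ defines an \'etale covering $k:\widetilde C\to C$. By \cite[Theorem 4.3]{V},
$$P=k^*P(h)\simeq P(h)/\langle h^*\xi\rangle\subset J\widetilde C$$
is a Prym--Tyurin variety of exponent $p$ and dimension
$$n=\tfrac m2(p-1).$$
We call $(h,\langle\xi\rangle)$ a \emph{marked covering}, and write $\cH_{p,m}$ for the coarse moduli space of all marked coverings, with arbitrary local monodromies. Its components have dimension $m$. The Prym--Tyurin map is
$$\PT_{p,m}:\cH_{p,m}\longrightarrow\mathcal A_n .$$
The maps of \cite{V} factor through this one by forgetting the generators of the Galois group and of $\langle\xi\rangle$. By \cite[Theorem 1.2]{V}, it is generically finite on every component if $p\ge5$, or if $p=3$ and $m\ge4$. For $p=3$ and $m\le3$ the period domain has dimension $m-1$, so the fibres have positive dimension.

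Our first main result is a global Torelli theorem.

\begin{theorem}\label{thm:global}
Assume that $n>2p$; that is, $m\ge5$ if $p\ge7$, $m\ge6$ if $p=5$, and $m\ge7$ if $p=3$. Then $\PT_{p,m}$ is injective. Moreover, an isomorphism between two of these ppavs which identifies the Galois groups is induced, up to sign, by an isomorphism of marked coverings.
\end{theorem}

The last assertion fails for $(p,m)=(3,6)$, where $n=2p$; see Remark \ref{rmk:sharp}. Our second main result gives the degree in the whole range of \cite{V}.

\begin{theorem}\label{thm:degree}
Assume that $p\ge5$ and $m\ge2$, or that $p=3$ and $m\ge4$. The fibre of $\PT_{p,m}$ through a general point of any component of $\cH_{p,m}$ is a single point, with exactly two exceptions: $\PT_{3,4}$ has degree $16$, and $\PT_{5,2}$ has degree $4$.
\end{theorem}

For the other pairs with $n\le2p$, we do not decide whether injectivity also holds at special points.

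The closest earlier results concern the Prym variety $P(h)$. For double coverings of elliptic curves with at least six branch points, generic injectivity is due to Marcucci and Naranjo \cite{MN} and injectivity to Ikeda \cite{Ik}; Naranjo and Ortega \cite{NO} treated all positive genera. Nakano \cite{Na} proved that the Prym map is injective for $(p,m)=(3,4)$. For \'etale cyclic coverings see \cite{BS,Sh}. The Prym--Tyurin problem has an additional difficulty: the polarization of $P$ is principal, so it has no kernel which points to $P(h)$. The case $(3,4)$ shows that information can be lost in passing from $P(h)$ to $P$.

We recover $P(h)$ from the vanishing of the theta function of $P$ at the fixed points of the Galois group. This uses special invariant divisors, as in the theory of Thomae formulae \cite{Ze}. We then recover $h$ from tangent cones, in the spirit of Andreotti and Mayer \cite{AM}. The description of the base locus by unstable direct images, and the idea of recovering a symmetric product from it, come from \cite{NO}. For Theorem \ref{thm:degree} we show that a second preimage usually produces infinitely many isogenous members of the family, and we apply a theorem of Orr \cite{Orr}.

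Section \ref{sec:prelim} fixes notation and describes the sections of the Prym polarization. Section \ref{sec:fixed} studies the theta divisor at the fixed points. Section \ref{sec:cover} recovers the covering and proves Theorem \ref{thm:global}. Section \ref{sec:degree} proves Theorem \ref{thm:degree}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cyclic coverings of elliptic curves}
Let $R_1,\dots,R_m$ be the ramification points of $h$ and put $x_j=h(R_j)$. Fix a generator $\sigma$ of the Galois group and a primitive $p$-th root of unity $\zeta$. Let $c_j\in\F_p^*$ be the order at $R_j$ of a rational function on which $\sigma$ acts by $\zeta$. Then $\sum c_j=0$. For $a\in\F_p$, let $[a]$ be its representative in $\{0,\dots,p-1\}$. The eigensheaf decomposition $h_*\omega_C=\cO_E\oplus\bigoplus_{l\in\F_p^*}M_l$ satisfies
\begin{equation}\label{eq:M}
M_l^{p}\simeq\cO_E\Big(\sum_j[lc_j]x_j\Big),\qquad
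\omega_C\simeq h^*M_l\Big(\sum_j(p-1-[lc_j])R_j\Big),
\end{equation}
and $h_*\cO_C=\cO_E\oplus\bigoplus M_l^{-1}$; see \cite[\S\S2.3, 5.1]{V}. Put $H_l=H^0(M_l)$ and $d_l=\deg M_l=\dim H_l$. Then $d_l\ge1$ and $d_l+d_{-l}=m$.

The space $H=\bigoplus H_l$ is the cotangent space of $Q:=P(h)$. A general $x\in C$ gives an evaluation functional $\lambda_x\in H^\vee$, defined up to a scalar. For general $y\in E$, let $\Sigma_y$ be the span of the $\lambda_x$ with $h(x)=y$. It consists of the functionals which on each $H_l$ are a multiple of evaluation at $y$.

\subsection{Presentations}
We identify $E$ with $\Pic^0(E)$ and with its image in $JC$. Then $Q=\ker\Nm_h$, and $Q\cap E=E[p]$ is the kernel of the polarization of $Q$. Its Weil pairing is inverse to that of $E[p]$. The ppav $JC$ is the quotient of $E\times Q$ by the antidiagonal $E[p]$, and $\widehat Q=JC/E=Q/E[p]$; see \cite[Chapter 12]{BL}. The isogeny $u:Q\to P=Q/\langle\xi\rangle$ pulls the principal polarization back to the polarization of $Q$.

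A \emph{presentation} of a ppav $P$ with an automorphism $\sigma$ is a marked covering with a generator of its Galois group, together with an equivariant isomorphism of its Prym--Tyurin variety with $P$. Two presentations are \emph{equivalent} if the resulting isomorphism of ppavs is induced, up to sign, by an isomorphism of marked coverings. The \emph{line} of a presentation is the subgroup of order $p$
$$\ell=u(E[p])\subset V:=P^\sigma .$$
Since $P/\ell=\widehat Q$, the line determines the polarized variety $Q$, its automorphism $\sigma$, and $u$.

On both $Q$ and $P$ we have $1+\sigma+\dots+\sigma^{p-1}=0$, so the fixed locus of $\sigma$ is isomorphic to $\F_p^m$. In particular $\sigma$ fixes no point of order $2$. Hence each of the two polarizations is represented by exactly one symmetric $\sigma$-invariant line bundle. We denote these by $\cL$ and $\cO_P(\Xi)$, and let $\theta$ be an equation of $\Xi$. Then $u^*\cO_P(\Xi)=\cL$.

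\subsection{Sections of the polarization}
Let $\kappa=\cO_C(\frac{p-1}2\sum R_j)$, an invariant theta characteristic, and let $\Theta\subset JC$ be the corresponding theta divisor. Then $\cL=\cO(\Theta)|_Q$. The space $H^0(\cL)$ is an irreducible representation of the theta group, of dimension $p$. It has two natural spanning sets:
\begin{itemize}
\item the restrictions $\theta_z$ to $Q$ of the translates of the theta function of $C$ by $z\in E$;
\item the basis $u^*\theta(\,\cdot+t)$, $t\in\ell$, which consists of eigenvectors for a lift of $\xi$.
\end{itemize}

For $w\in Q$ and $z\in E$ put $B_{w,z}=\kappa\otimes w\otimes z$. The bundle $h_*(\kappa\otimes w)$ has rank $p$ and degree $0$. Let $F_w$ be the part of positive slope in its Harder--Narasimhan filtration, and set
$$\mu(w)=\deg F_w=\min_z h^0(B_{w,z}).$$
The base locus of $\cL$ is $\{\mu>0\}$, and on it $0<\rk F_w<p$.

\begin{lemma}\label{lem:intrinsic}
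Let $z$ satisfy $h^0(B_{w,z})=\mu(w)$. The Petri map
$$H^0(B_{w,z})\otimes H^0(\omega_C\otimes B_{w,z}^{-1})\longrightarrow H^0(\omega_C)$$
has image in $H$. Its determinants $\det_z\in\Sym^{\mu(w)}H$ are non-zero, and they span the lowest order Taylor terms at $w$ of the sections of $\cL$.

For $\lambda\in H^\vee$, let $\rk_w\lambda$ be the rank, for general $z$, of the pairing obtained by composing the Petri map with $\lambda$. Then $\mu(w)$ and $\rk_w\lambda$ depend only on $(Q,\cL)$.
\end{lemma}

\begin{proof}
The dimension $h^0$ is constant near $z$ in the direction of $E$. So this direction annihilates the image of the Petri map, which therefore lies in $H$. By the Riemann--Kempf theorem \cite[Chapter VI]{ACGH}, the expansion of $\theta_z$ at $w$ starts with a non-zero multiple of $\det_z$.

For any two $r$-dimensional subspaces of the two factors, the determinant of the restricted Petri map is non-zero: evaluate it at $\lambda_{p_1}+\dots+\lambda_{p_r}$ for general points $p_i\in C$. Applied to the full spaces, this gives $\det_z\ne0$. Applied to the left and right kernels of $\lambda$, it shows that the multiplicity of $\det_z$ at $\lambda$ is the corank of $\lambda$. Finally, the $\theta_z$ with $z$ in any non-empty open set span $H^0(\cL)$. So $\mu(w)$ is the least order of a section at $w$, and $\mu(w)-\rk_w\lambda$ is the least multiplicity at $\lambda$ of a term of this order.
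\end{proof}

Note that $\rk_w\lambda_x\le1$ for $x\in C$.

\section{The theta divisor at the fixed points}\label{sec:fixed}

Linearize $\cO_P(\Xi)$ so that $\theta$ is invariant. Let $\sigma$ act on the fibre at $v\in V$ by $\zeta^{q(v)}$. Then $\theta(v)=0$ whenever $q(v)\ne0$. By the theorem of the cube, $q$ is a polynomial of degree at most $2$ on $V$. Its polar form $b$ records the action of $\sigma$ on the Poincar\'e bundle. Both $q$ and $b$ depend only on $(P,\Xi,\sigma)$.

Fix a presentation, and let $w\in Q^\sigma$. An invariant line bundle can be linearized, so $\kappa\otimes w=h^*A(\sum r_jR_j)$ for some $A\in\Pic(E)$. The eigensheaf decomposition is
\begin{equation}\label{eq:e}
h_*(\kappa\otimes w)=\bigoplus_{i\in\F_p}N_i,\qquad e_i:=\deg N_i=\frac1p\Big(n-\sum_j[r_j+ic_j]\Big).
\end{equation}
We call $w$ \emph{special} if $\mu(w)>0$, that is, if some $e_i$ is non-zero. Write $r_j=c_ja_j-\frac12$ in $\F_p$. Comparing orders, we obtain an identification
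$$V_0:=Q^\sigma/E[p]=\Big\{a\in\F_p^m:\sum c_ja_j=0\Big\}\Big/\F_p(1,\dots,1).$$

Put $\Phi_k(a)=\sum_i i^ke_i\in\F_p$ for $1\le k\le p-2$. Adding $R_j$ to the line bundle raises $e_i$ by one for $i=-(r_j+1)/c_j$ and leaves the other $e_i$ unchanged. Twisting by a line bundle from $E$ does not change $\Phi_k$. Summing over $r_j$ gives
\begin{equation}\label{eq:Phi}
\Phi_1=-\tfrac12\sum c_ja_j^2+\text{const},\qquad
\Phi_2=\tfrac13\sum c_ja_j^3+(\text{degree}\le1),
\end{equation}
the second formula for $p\ge5$. These functions vanish at every non-special point. The form $\sum c_ja_ja_j'$ is non-degenerate on $V_0$.

\begin{lemma}\label{lem:weights}
With orthogonality taken for $b$, the following hold.
\begin{enumerate}
\item[(a)] $\ell^\perp=u(Q^\sigma)$. Hence $\ell\subset\ell^\perp$ and $\ell^\perp/\ell=V_0$.
\item[(b)] On $\ell^\perp$ we have $q=\pm\Phi_1$.
\item[(c)] If $v\in V$ satisfies $q(v)=0$ and $\theta(v)=0$, then $v\in\ell^\perp$.
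\end{enumerate}
\end{lemma}

\begin{proof}
(a) A generator $t$ of $\ell$ corresponds, under $P\simeq\widehat P$, to a line bundle defining the \'etale covering $u$. So $b(t,v)=0$ exactly when $\sigma$ fixes the points of $u^{-1}(v)$.

(b) The fibre of $\cO(\Theta)$ at $w$ is $\det H^1(\kappa\otimes w)\otimes\det H^0(\kappa\otimes w)^\vee$. Its weight is $\pm\sum_i i\,\chi(N_i)=\pm\Phi_1$. For this linearization $\theta_0$ is invariant, and by continuity so are all $\theta_z$. Hence $u^*\theta$ is invariant, and the two linearizations of $\cL$ agree.

(c) Suppose that $v=u(w)\notin\ell^\perp$. By (a), $\sigma w-w$ generates $\langle\xi\rangle$. Thus $h_*(\kappa\otimes w)$ is invariant under tensoring with $\xi$, and so is $F_w$. Taking determinants gives $p\mid\rk F_w$, so $F_w=0$. Therefore $w$ is not a base point, and $\theta(v+t)\ne0$ for some $t\in\ell$. Then $0=q(v+t)=q(v)+b(v,t)$, because $q$ is constant on $\ell$ by (b). If $q(v)=0$, this forces $t=0$, so $\theta(v)\neq0$.
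\end{proof}

\begin{corollary}\label{cor:orth}
Let $\ell'$ be the line of a second presentation of $(P,\sigma)$. If $a\in V_0$ is a special zero of $\Phi_1$, then $\ell'\subset\ell^\perp$, and $a$ is orthogonal to the image of $\ell'$ in $V_0$.
\end{corollary}

\begin{proof}
Both $q$ and $\theta$ vanish on the whole coset $a$ of $\ell$. By Lemma \ref{lem:weights}(c) for the second presentation, this coset lies in $\ell'^\perp$.
\end{proof}

We will use the following consequence of the Vandermonde determinant.
\begin{equation}\label{eq:vdm}
\parbox{0.86\textwidth}{If $a$ takes at most $s$ values and $\sum c_ja_j^k=0$ for $0\le k<s$, then the $c_j$ have sum zero over each level set of $a$.}
\end{equation}

\begin{lemma}\label{lem:finite}
Let $\tau\in V_0$ be a non-zero isotropic vector. Suppose that every special zero of $\Phi_1$ lies in $\tau^\perp$. Then $n\le2p$. If moreover $m=4$ and $p\ge11$, then the $c_j$ are $c,-c,c',-c'$ for some $c,c'$.
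\end{lemma}

\begin{proof}
Assume first that $p\ge5$. Choose linear coordinates $\alpha=b(\cdot,\tau)$, $\beta$, $y_1,\dots,y_{m-4}$ on $V_0$ such that $\Phi_1=G(y)-\alpha\beta$, where $G=g_0+\sum g_iy_i^2$ and $g_i\neq0$ for $i\ge1$. Modulo $\Phi_1$, write
$$\Phi_2\equiv\sum_{i=0}^3A_i(y)\alpha^i+\sum_{i=1}^3A_{-i}(y)\beta^i,\qquad\deg A_i\le3-|i| .$$
By hypothesis this vanishes for all $y$ and all $\alpha\in\F_p^*$, with $\beta=G/\alpha$. Group the exponents of $\alpha$ modulo $p-1$. Recall that a polynomial of degree less than $p$ which vanishes as a function is zero.
\begin{itemize}
\item For $p\ge11$ we obtain $A_i=0$ and $A_{-i}G^i=0$ for all $i$. In particular $A_3=0$. If $m=4$, the cubic $\sum c_ja_j^3$ therefore vanishes at a non-zero isotropic vector, and \eqref{eq:vdm} gives the last assertion.
\item For $p=7$ the only change is the combined equation $A_3+A_{-3}G^3=0$. If $m\ge5$, then $G$ is not constant, so $A_{\pm3}=0$.
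\item For $p=5$ the functions $A_0$, $A_3+A_{-1}G$, $A_2+A_{-2}G^2$ and $A_1+A_{-3}G^3$ vanish. Let $m\ge6$. The monomials $y_1^4y_2^2$ and $y_iy_k^4$ $(i\ne k)$ are unaffected by reduction modulo $y^5-y$. Their coefficients show that $A_{-3}=0$ and that $A_{-2}$ is constant. All four polynomials now have degree at most $4$, so they are zero, and all $A_i$ vanish.
\end{itemize}
Thus, if $n>2p$, then $\Phi_1$ divides $\Phi_2$. By \eqref{eq:Phi}, the cubic $\sum c_ja_j^3$ then vanishes on the cone $\sum c_ja_j=\sum c_ja_j^2=0$ over $\overline\F_p$. This cone has dimension $m-2\ge3$, so it contains a point with three distinct coordinates. There the differentials of the three polynomials are independent, again by Vandermonde. This is a contradiction.

Now let $p=3$ and $m\ge7$. Regard the $c_j$ as integers $\pm1$. Replacing $\sigma$ by its inverse if necessary, assume that $\sum c_j=3k\ge0$. Put $f_x=\sum_{a_j=x}c_j\in\Z$ for $x\in\F_3$. Then \eqref{eq:e} reads $e_i=(f_{-1-i}-f_{1-i})/3$. So every $a$ with $(f_0,f_1,f_2)=(k+3,k-3,k)$ is a special zero of $\Phi_1$.

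To build such an $a$, assign the value $x$ to $|f_x|$ indices with the sign of $f_x$. Group the other indices into pairs of opposite signs, and give each pair an arbitrary common value. The number of pairs is $(m-2k-3-|k-3|)/2$. It is a non-negative integer, and it is positive if $k=0$.

We can choose $a$ non-constant on the indices with $c_j=1$. Permuting these indices shows that $\tau$ is constant on them, and we normalize this constant to zero. If there is a pair, changing its value shows that $\tau_j=0$ whenever $c_j=-1$. If there is none, at most two indices have $c_j=-1$, and $\sum c_j\tau_j=\sum c_j\tau_j^2=0$ gives the same conclusion. Hence $\tau=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:line}
If $n>2p$, all presentations of $(P,\sigma)$ have the same line.
\end{proposition}

\begin{proof}
Since $\dim V_0\ge3$, it has a non-zero isotropic vector. By Lemma \ref{lem:finite}, $\Phi_1$ has a special zero. By Corollary \ref{cor:orth}, any other line $\ell'$ lies in $\ell^\perp$, and its image in $V_0$ is orthogonal to all special zeros. This image is isotropic, so it is zero by Lemma \ref{lem:finite}.
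\end{proof}

\section{Recovering the covering}\label{sec:cover}

\subsection{Comparison of the elliptic curves}
Let $h_1:C_1\to E_1$ and $h_2:C_2\to E_2$ be two coverings whose Prym varieties are identified with $Q$, compatibly with the polarizations and with $\sigma$. This identifies the spaces $H_l$. It also gives an isomorphism $\iota:E_1[p]\to E_2[p]$ which preserves the Weil pairings. We say that the coverings \emph{agree} if the identification is induced, up to sign, by an equivariant isomorphism $C_1\to C_2$.

\begin{lemma}\label{lem:torelli}
If there is an isomorphism $\phi:E_1\to E_2$ whose restriction to $E_1[p]$ is a multiple of $\iota$, then the coverings agree.
\end{lemma}

\begin{proof}
Both maps preserve the Weil pairings, so the multiple is $\pm1$. Then $(\pm\phi,\mathrm{id}_Q)$ descends to an equivariant isomorphism of ppavs $JC_1\to JC_2$. Apply the Torelli theorem.
\end{proof}

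Let $F$ be a bundle on $E_2$ with positive slopes. Its Fourier--Mukai transform $\widehat F$ is the bundle on $E_2$ with fibres $H^0(F\otimes z)$, and $\deg\widehat F=-\rk F$. In this section $F_w$ always refers to $h_2$.

\begin{lemma}\label{lem:lift}
Let $\nu\ge1$, and let $N$ be an invariant line bundle of degree $n+p-\nu$ on $C_1$ with $h^0(N(-h_1^*y))>0$ for all $y\in E_1$. Put
$$w(\Delta,y)=\kappa_1^{-1}\otimes N(\Delta-h_1^*y),\qquad X=\{(\Delta,y)\in C_1^{(\nu)}\times E_1: w(\Delta,y)\in Q\}.$$
Then $X$ is smooth and irreducible. There is a homomorphism $\psi:E_1\to E_2$ such that
$$\det\widehat F_{w(\Delta,y)}=\psi(y)+\mathrm{const}$$
at the general point of $X$, and $\psi|_{E_1[p]}$ is a non-zero multiple of $\iota$.
\end{lemma}

\begin{proof}
The variety $X$ is the pullback of multiplication by $p$ on $E_1$ under a translate of $\Nm:C_1^{(\nu)}\to E_1$. It is connected because $\pi_1(C_1)\to\pi_1(E_1)$ is onto. By hypothesis $w(X)$ lies in the base locus of $\cL$. So the general $F_w$ has rank $r$ with $0<r<p$.

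The rational map $\chi=\det\widehat F_w$ from $X$ to the genus one curve $\Pic^{-r}(E_2)$ is a morphism. Replacing $y$ by $y+\xi'$, with $\xi'\in E_1[p]$, tensors $F_w$ with $\iota(\xi')^{-1}$. This translates $\widehat F_w$, and changes $\chi$ by $\pm r\iota(\xi')$. So $p\chi$ descends to $C_1^{(\nu)}$ and induces a homomorphism $JC_1\to E_2$. This homomorphism is $\sigma$-invariant, so it kills $Q=(1-\sigma)JC_1$ and has the form $\psi\circ\Nm$. Since $\Nm\Delta=py+\mathrm{const}$ and $X$ is connected, $\chi=\psi(y)+\mathrm{const}$. Hence $\psi=\pm r\iota$ on $E_1[p]$.
\end{proof}

\subsection{Tangent cones}

\begin{proposition}\label{prop:cover}
If $n>2p$, the two coverings agree.
\end{proposition}

\begin{proof}
\emph{Case 1: $d_l\ge2$ for all $l$.} Put $\nu=n-2p\ge1$. Let $W_i\subset\widehat Q$ be the image of $C_i^{(\nu)}$ under $D\mapsto\kappa_i^{-1}\otimes h_i^*A(D)$. It does not depend on $A\in\Pic^2(E_i)$. For general $A$ we have $h^0(h_i^*A)=2$, so $U_A=H^0(\omega_{C_i}\otimes h_i^*A^{-1})$ has dimension $\nu+2$. For general $D$ it follows that $|h_i^*A(D)|=h_i^*|A|+D$. Thus $\mu=2$ at the general point of $W_i$. The divisor $D$ is recovered as the fixed part, so $C_i^{(\nu)}\to W_i$ is birational.

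Let $w\in Q$ lie over a general point of $W_1$. The determinants for $C_1$ at $w$ are the quadrics
\begin{equation}\label{eq:quadric}
(sf)(s'f')-(sf')(s'f)\in\Sym^2H,
\end{equation}
where $s,s'$ is a basis of $H^0(A)$ and $f,f'$ is a basis of the subspace $U_A(-D)$ of sections vanishing on $D$. By Lemma \ref{lem:intrinsic}, they vanish at $\lambda_x$ for $x\in C_2$. As $D$ varies, the vectors $f\wedge f'$ span $\wedge^2U_A$. So if we read $sf$ and $s'f$ as differentials on $C_2$, their quotient is a function independent of $f\in U_A\setminus\{0\}$. Taking for $f$ an eigenvector shows that this function lies in $K=\C(E_2)$.

Let $\Omega$ be the $K$-vector space of rational differentials on $C_2$. We have shown that \eqref{eq:quadric} maps to zero in $\Sym^2_K\Omega$. By Lemma \ref{lem:intrinsic}, so does a determinant $(s_2f_2)(s_2'f_2')-(s_2f_2')(s_2'f_2)$ for $C_2$ at $w$. By unique factorization in $\Sym_K\Omega$, either $s_2/s_2'$ or $f_2/f_2'$ lies in $K$. A non-constant function on $E_2$ has degree at least $2$, so $w$ lies over $W_2$ or $-W_2$. Hence $W_1=\pm W_2$.

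We obtain an equivariant birational map $C_1^{(\nu)}\dashrightarrow C_2^{(\nu)}$. On Albanese varieties it gives an equivariant isomorphism $JC_1\to JC_2$ which induces $\pm1$ on $\widehat Q$. This isomorphism maps $E_1$ onto $E_2$ and restricts to $\pm1$ on $Q$. So Lemma \ref{lem:torelli} applies.

\smallskip
\emph{Case 2: some $d_{-l}$ equals $1$.} Then $d_l=m-1\ge4$. We construct an isomorphism $\phi:E_1\to E_2$, and then compare it with a homomorphism $\psi$ from Lemma \ref{lem:lift}.

\emph{Step 1: a fixed point.} Let $\delta=\lfloor d_l/2\rfloor\ge2$. By \eqref{eq:M}, $\omega_{C_2}\simeq h_2^*M(D+D')$, where $M\subset M_l$ has degree $2\delta$, and $D,D'$ are effective of equal degree and supported on the ramification points. Choose $A$ of degree $\delta$ with $h_2^*A(D)=\kappa_2\otimes w_0$ and $w_0\in Q$. Then $w_0\in Q^\sigma$. Use the notation \eqref{eq:e} for $h_2$, and put $S^\pm=\{i:\pm e_i>0\}$. For general $z$ the Petri map is the sum of the multiplication maps
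$$H^0(N_i\otimes z)\otimes H^0(N_j^{-1}\otimes z^{-1})\longrightarrow H^0(N_i\otimes N_j^{-1})\subset H_{j-i},\qquad i\in S^+,\ j\in S^- .$$
By construction there is a pair $(i_0,j_0)$ with $j_0-i_0=l$ and $e_{i_0},-e_{j_0}\ge\delta$.

\emph{Step 2: the isomorphism $\phi$.} Let $\lambda=\lambda_x$ for a general $x\in C_1$. It is non-zero on each $H^0(N_i\otimes N_j^{-1})$, and it has rank one on the Petri map by Lemma \ref{lem:intrinsic}. We claim that on all these spaces it is a multiple of evaluation at one and the same point $y'\in E_2$.

Put $N'=N_{i_0}\otimes N_{j_0}^{-1}$. By symmetry suppose that $e_{i_0}\le-e_{j_0}$. For two general values of $z$ the left kernel gives divisors $\Delta,\Delta'\in|N_{i_0}\otimes z|$, in different classes, such that $\lambda$ kills $H^0(N'(-\Delta))$ and $H^0(N'(-\Delta'))$. We have $H^1(N'(-\Delta-\Delta'))=0$, so these two spaces span $H^0(N'(-\gcd(\Delta,\Delta')))$. Choose a minimal $\Delta_0\le\gcd(\Delta,\Delta')$ such that $\lambda$ kills $H^0(N'(-\Delta_0))$. Then $\lambda$ defines a perfect pairing on $\cO_{\Delta_0}$. Both factors surject onto $\cO_{\Delta_0}$, since $\deg\Delta_0<e_{i_0}$. So $\Delta_0$ is a single point $y'$.

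By the rank condition, $\lambda(sf)=0$ whenever $s$ or $f$ vanishes at $y'$: this holds on the block $(i_0,j_0)$, then on the blocks $(i,j_0)$ and $(i_0,j)$, and then on all blocks. Here we use that, for line bundles $L,L'$ of positive degree, the products $H^0(L\otimes z)\cdot H^0(L'\otimes z^{-1})$ span $H^0(L\otimes L')$ as $z$ varies in an open set. The claim follows.

The point $y'$ depends only on $h_1(x)$. This defines a non-constant morphism $\phi:E_1\to E_2$, and $\phi^*N'$ embeds in the bundle $M_l$ of $h_1$. Thus $2\delta\deg\phi\le d_l\le2\delta+1$, and $\phi$ is an isomorphism. We choose the origins so that it is a homomorphism.

\emph{Step 3: a family in the base locus.} Let $y\in E_1$ be general and $\lambda\in\Sigma_y$. The pairing defined by $\lambda$ is $\sum\gamma_{ij}(\lambda)s_i(\phi y)f_j(\phi y)$ for a matrix $\gamma(\lambda)$ indexed by $S^+\times S^-$. For $x$ over $y$, the matrix $\gamma(\lambda_x)$ has rank one and no zero entry. Replacing $x$ by $\sigma x$ multiplies its entries by $\zeta^{\pm(i-j)}$. By Vandermonde, a general $\lambda\in\Sigma_y$ has rank $k=\min(|S^+|,|S^-|)$. Moreover $k<\mu(w_0)$, since $e_{i_0}\ge2$.

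The same computation applies to the decomposition \eqref{eq:e} for $h_1$, and by Lemma \ref{lem:intrinsic} it gives the same $k$. Changing the sign of $w_0$ exchanges $S^+$ and $S^-$. After changing the signs of $w_0$ and of the identification if necessary, we may assume that $|S^+|=k$ for both coverings.

Then $N=\kappa_1\otimes w_0$ satisfies $h^0(N(-h_1^*y))\ge\mu(w_0)-k>0$ for all $y$, and so do its twists by $E_1$. Apply Lemma \ref{lem:lift} with $\nu=p$. On $w(X)$ we have $\mu\ge\mu(w_0)-k$. The curve $Y=\{(h_1^*y,y)\}\subset X$ is contracted to $w_0$, and $dw$ identifies its normal space at a general $y$ with $\Sigma_y$.

\emph{Step 4: computation of $\psi$.} Let $X'$ be the blow-up of $X$ along $Y$. On $X'\times E_2$ choose a map $\Psi$ of vector bundles which computes the cohomology of the line bundles $B_{w,z}$ on $C_2$. Its kernel $\mathcal K$ is reflexive, and restricts to $\widehat F_w$ over the general point of $X'$. So the line bundle $\det\mathcal K$ restricts to $\psi(y)+\mathrm{const}$ over every point of $X'$.

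Let $(y,\lambda)$ be a general point of the exceptional divisor. A reflexive sheaf is locally free in codimension two, so $\mathcal K$ is locally free along the fibre over $(y,\lambda)$. Let $Z_y$ be the finite set of $z$ for which some $N_i\otimes z$ is $\cO$ or $\cO(\pm\phi y)$. Near $(y,\lambda,z)$ with $z\notin Z_y$, we may replace $\Psi$ by a square matrix of size $\mu(w_0)$ which vanishes on the exceptional divisor. Divide it by an equation of that divisor. The value of the quotient at our point is the pairing defined by $\lambda$, of rank $k$. Its rank is at most $k$ everywhere by Step 3, so the rank is locally constant.

Thus the fibre of $\mathcal K$ at this point is the left kernel of $\lambda$, namely $H^0(F_{w_0}(-\phi y)\otimes z)$. This is the kernel of the evaluation map $\widehat F_{w_0}\to\mathcal P_{\phi y}^{\oplus k}$, where $\mathcal P$ is the Poincar\'e bundle. That map is surjective outside $Z_y$. Consequently the restriction of $\det\mathcal K$ to the fibre is
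$$\det\widehat F_{w_0}\otimes\mathcal P_{\phi y}^{-k}\otimes\cO(\text{a divisor supported on }Z_y).$$
Each point of $Z_y$ is either constant or of the form $\pm\phi(y)+\mathrm{const}$. So $\psi(y)=a\phi(y)+\gamma$, where $a\in\Z$ and $\gamma$ lies in a countable set independent of $y$. One pair $(a,\gamma)$ occurs for infinitely many $y$, hence $\psi=a\phi$. Since $\psi|_{E_1[p]}$ is a non-zero multiple of $\iota$, Lemma \ref{lem:torelli} applies to $\phi$.
\end{proof}

\subsection{The global Torelli theorem}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Propositions \ref{prop:line} and \ref{prop:cover}, any two presentations of $(P,\sigma)$ are equivalent. This is the last assertion of the theorem. It remains to show that the Galois groups of two marked coverings giving $P$ are conjugate in $\Aut(P,\Xi)$. We use a Sylow argument, like the one for cyclic coverings of the line in \cite{GD}.

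Let $S$ be a Sylow $p$-subgroup containing $\sigma$, and let $Z$ be the normalizer of $\langle\sigma\rangle$ in $S$. It centralizes $\sigma$. Suppose that $\rho\in Z\setminus\langle\sigma\rangle$ has order $p$ and finitely many fixed points. By what we have proved, $\rho^2$ is induced by an automorphism $\rho_0$ of $C$ commuting with $\sigma$. Such automorphisms act faithfully on $P$, since $C$ has no proper quotient of genus at least $n$. So $\rho_0$ has order $p$, and it induces an automorphism of order $p$ of $E$, say with $f$ fixed points.

The trace of $\rho_0$ on $H^1(P)$ is $-m$. By the Lefschetz formula, $\rho_0$ has $m+f$ fixed points on $C$, so $m+f\le pf$. But $f=0$ if $p\ge5$, and $f\le3$ if $p=3$. This contradicts $n>2p$.

Thus $\langle\sigma\rangle$ is the only subgroup of order $p$ of $Z$ with finitely many fixed points. It is therefore normalized by the normalizer of $Z$ in $S$. So $Z$ is its own normalizer in $S$, which forces $Z=S$. The Galois group of the second covering is conjugate to a subgroup of $S$, hence to $\langle\sigma\rangle$.
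\end{proof}

\begin{remark}\label{rmk:sharp}
Let $p=3$. Take a function $g$ on $E$ with divisor $3D_0-3D_\infty$, where $D_0,D_\infty$ are disjoint effective divisors of degree $2$ and $D_0-D_\infty\sim\xi$. Scale $g$ so that it is unramified over $1$. The covering $C:y^3=g(1-g)$ has $m=6$, and it has a map $\pi$ of degree $6$ to the elliptic curve $F:y^3=x(1-x)$. The point $h^*\xi$ is the pullback of a point of order $3$ of $F$. So the image of $F$ in $P$ has degree at most $2$. The reflection $\varrho$ which is $-1$ on this image and $+1$ on its complement is then an automorphism of $(P,\Xi)$, and it commutes with $\sigma$.

An involution of $C$ inducing $\varrho$ would have a quotient of genus at least $5$, which is impossible since $g(C)=7$. An involution inducing $-\varrho$ would have fixed points and act trivially on $\pi^*F$, so it would preserve $\pi$. It would then act as $-1$ on $\Pic^0(E)$ while preserving $D_0$ and $D_\infty$, giving $\xi=-\xi$. So the last assertion of Theorem \ref{thm:global} fails here.
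\end{remark}

\section{The degree of the Prym--Tyurin map}\label{sec:degree}

Throughout this section $(p,m)$ is as in Theorem \ref{thm:degree}. We call the pairs $(3,4)$ and $(5,2)$ \emph{exceptional}.

\subsection{Generic coverings}
A covering is \emph{generic} if its moduli point has transcendence degree $m$ over $\overline\Q$. It suffices to compute the fibres through generic points. By \cite[Theorem 5.2]{V}, the differential of the Prym map is injective there. Isogenies preserve transcendence degree. Hence a covering whose Prym variety is isogenous to that of a generic covering is itself generic, and only finitely many coverings share a given generic polarized Prym variety.

For fixed $E$ and $(c_j)$, the data $(x_1,\dots,x_m,M_1)$ form an open subset of a fibre of a homomorphism $E^{m+1}\to E$. This fibre is connected, because $c_1$ is prime to $p$. So the coverings with ordered branch points, given $(c_j)$, and a level structure on $E$ with given Weil pairing form an irreducible family. Its generic points are conjugate under $\Aut(\C/\overline\Q)$. We use this in the following form.
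\begin{equation}\label{eq:conj}
\parbox{0.86\textwidth}{An algebraic property which holds for one generic point of this family holds for all of them; in particular, for all other such orderings and level structures on the same covering.}
\end{equation}
By \eqref{eq:M}, the $M_l$ of a generic covering are pairwise non-isomorphic.

\begin{lemma}\label{lem:MT}
Let $P$ come from a generic covering.
\begin{enumerate}
\item[(a)] The centralizer of $\sigma$ in $\End_\Q(P)$ is $\Q(\zeta)$. Hence its centralizer in $\Aut(P,\Xi)$ is $\pm\langle\sigma\rangle$, and $\langle\sigma\rangle$ is a Sylow $p$-subgroup.
\item[(b)] If $(p,m)$ is not exceptional, only finitely many points of the image of $\PT_{p,m}$ are isogenous to $P$.
\item[(c)] If $(p,m)$ is exceptional and $\sigma^k$ is conjugate to $\sigma$ in $\Aut(P,\Xi)$, then $k=1$ for $(3,4)$, and $k=\pm1$ for $(5,2)$.
\end{enumerate}
\end{lemma}

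\begin{proof}
Let $\mathfrak g$ be the Lie algebra of the Mumford--Tate group of $P$, and $\mathfrak g'$ its derived algebra. They act on the eigenspaces $U_l=H_l\oplus H_{-l}^\vee$ of $H^1(P,\C)$, which have dimension $m$. Special subvarieties are defined over $\overline\Q$, so $P$ is Hodge generic in its family. The tangent space $T=H^0(E,\cO(\sum x_j))^\vee$ of the family therefore embeds in $\mathfrak g^{-1,1}$. Its action $T\to\Hom(H_l,H_{-l}^\vee)$ is dual to multiplication of sections \cite[\S5.1]{V}.

Products of non-zero sections are non-zero, so $Ts=H_{-l}^\vee$ for every non-zero $s\in H_l$. Since $\mathfrak g$ is reductive and its submodules are graded, $U_l$ is irreducible. This proves (a).

Evaluation at a point of $E$ acts on $U_l$ as a nilpotent of rank one. An irreducible semisimple Lie algebra containing such an element is $\mathfrak{sl}$ or $\mathfrak{sp}$ \cite[Theorem 1.4]{Ka}. If it were $\mathfrak{sp}$ with $m\ge4$, the symplectic form would identify $H_l$ with $H_{-l}$ and make all these nilpotents symmetric. This would give $M_l\simeq M_{-l}$. So $\mathfrak g'$ acts on each $U_l$ through $\mathfrak{sl}(U_l)$. The $U_l$ are Galois conjugate, so $\mathfrak g'$ is simple over $\Q$. Its complexification is a sum of copies of $\mathfrak{sl}_m$.

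Suppose that (b) fails. Then the closure $\mathcal X$ of the image of some component contains an irreducible subvariety of positive dimension in which generic points isogenous to $P$ are dense. By \cite[Theorem 1.3]{Orr}, a subvariety of $\mathcal A_n$ of positive dimension with a dense subset in one isogeny class is a union of weakly special subvarieties of positive dimension. Take one through a generic point. It comes from a factor of the adjoint Mumford--Tate group \cite[Theorem 4.3]{Mo}. That group is simple, so $\mathcal X$ is special. For the corresponding covering we get $T=\mathfrak g^{-1,1}$. Hence
$$m=\sum d_l(m-d_l),$$
with one term for each copy of $\mathfrak{sl}_m$. Each term is at least $m-1$. So either $m=2$ and there are two copies, or $m=4$, there is one copy, and all $d_l=2$.

Suppose that $U_k$ and $U_l$ are acted on by the same copy. If $m=2$, the two actions of $T$ have the same kernel, so $H_kH_{-k}=H_lH_{-l}$. If $m=4$, they have the same elements of rank one. These form a quadric containing $E\subset\mathbb P^3$, whose rulings cut out $|M_l|$ and $|M_{-l}|$. In both cases $M_k\simeq M_{\pm l}$, so $k=\pm l$. The number of copies is thus $(p-1)/2$, and $(p,m)$ is exceptional. This proves (b).

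For (c), a conjugating automorphism gives $U_k\simeq U_1$ as $\mathfrak g'$-modules. For $(3,4)$, the modules $U_1,U_2$ are dual standard representations of $\mathfrak{sl}_4$, so they are not isomorphic. For $(5,2)$, the argument above shows that $U_1$ and $U_{\pm2}$ belong to different copies.
\end{proof}

By (a), every point of the fibre over $P$ gives a presentation of $(P,\sigma)$, for one fixed $\sigma$.

\subsection{Presentations with the same line}
For $m=2$ we use a dihedral action, as is done for \'etale coverings of hyperelliptic curves in \cite{Sh} and the works cited there. The involution of $E$ which exchanges $x_1,x_2$ and acts as $-1$ on $\Pic^0(E)$ lifts to an involution $\jmath$ of $C$. It has four fixed points and satisfies $\jmath\sigma\jmath=\sigma^{-1}$. The quotient $\rho:C\to C_0$ has genus $(p-1)/2$. Its Jacobian embeds in $Q$, and in $P$, as the identity component of the fixed locus of $\jmath$, with twice its principal polarization.

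The map $(\rho,\rho\sigma):C\to C_0\times C_0$ is birational onto a correspondence $\Gamma$ of bidegree $(2,2)$. This correspondence induces $\beta=\sigma+\sigma^{-1}$ on $JC_0$. The curve $\Gamma$ determines $(C,\jmath,\sigma)$, since its projections have deck involutions $\jmath$ and $\sigma^{-2}\jmath$.

\begin{proposition}\label{prop:same}
If $(p,m)\neq(5,2)$, two presentations of a generic $(P,\sigma)$ with the same line are equivalent.
\end{proposition}

\begin{proof}
Let $m\ge3$, so that $n>p$. Consider the finitely many coverings with the given polarized pair $(Q,\sigma)$. Apply Lemma \ref{lem:lift} to two of them, with $N=h_1^*A$, $\deg A=2$ and $\nu=n-p$. We get an isogeny $\psi:E_1\to E_2$ which is a non-zero multiple of $\iota$ on $p$-torsion. These curves have no complex multiplication, so $\Hom(E_1,E_2)$ is generated by a cyclic isogeny $\phi$. On $p$-torsion, $\phi$ is also a multiple of $\iota$.

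Choose the two coverings so that $d=\deg\phi$ is maximal. By \eqref{eq:conj}, every quotient of $E_1$ by a cyclic subgroup of order $d$ is the base of one of our coverings. Two such subgroups with trivial intersection give a cyclic isogeny of degree $d^2$. Hence $d=1$, and Lemma \ref{lem:torelli} applies to any two of the coverings.

Now let $m=2$ and $p\ge7$. The product $\jmath_1\jmath_2$ commutes with $\sigma$, so by Lemma \ref{lem:MT}(a) we may choose the lifts with $\jmath_1=\pm\jmath_2$ on $Q$. Both act as $-1$ on the kernel of the polarization, so they are equal. By the Torelli theorem, the two coverings have the same $C_0$ and the same $\beta$. Then
$$\Gamma_1\cdot\Gamma_2=8-\operatorname{tr}\big(\beta^2\mid H^1(C_0)\big)=8-(2p-4)<0 .$$
Both curves are irreducible, so $\Gamma_1=\Gamma_2$. This gives an equivariant isomorphism $C_1\to C_2$. By Lemma \ref{lem:MT}(a), it induces the given identification up to $\pm\langle\sigma\rangle$.
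\end{proof}

\subsection{Uniqueness of the line}

\begin{proposition}\label{prop:genline}
If $(p,m)$ is not exceptional, all presentations of a generic $(P,\sigma)$ have the same line.
\end{proposition}

\begin{proof}
\emph{Step 1: any two lines are orthogonal.} Suppose not. By \eqref{eq:conj}, for every generic marked covering in the component of either presentation there is a second presentation with a non-orthogonal line. So we can construct presentations
$$P=P_0\longleftarrow Q_0\longrightarrow P_1\longleftarrow Q_1\longrightarrow P_2\longleftarrow\cdots$$
in which the two arrows from $Q_k$ have different kernels, and the two lines in $P_k$ are not orthogonal.

Regard $\Lambda_k=H_1(P_k,\Z)$ as a lattice in $H_1(P,\Q)$. Put $\pi=1-\sigma$, so that $P_k^\sigma=\pi^{-1}\Lambda_k/\Lambda_k$. We have $\Lambda_k\cap\Lambda_{k+1}=H_1(Q_k,\Z)$ and $\pi\Lambda_{k+1}\subset\Lambda_k$. Multiplication by $\pi$ induces a map $P_{k+1}^\sigma\to P_k^\sigma$, whose image is the line of $Q_k$ in $P_k$. By Lemma \ref{lem:weights}(a), its kernel is the orthogonal of the line of $Q_k$ in $P_{k+1}$. So all compositions of these maps are non-zero. Thus $\pi^k\Lambda_k\subset\Lambda_0$ but $\pi^{k-1}\Lambda_k\not\subset\Lambda_0$, and the $\Lambda_k$ are distinct.

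By Lemma \ref{lem:MT}(b), infinitely many $P_k$ are isomorphic as ppavs. By Lemma \ref{lem:MT}(a), we may choose the isomorphisms to normalize $\langle\sigma\rangle$, and then two different $P_k$ are equivariantly isomorphic. Such an isomorphism is given by $\gamma\in\Q(\zeta)$ with $\gamma\bar\gamma=1$. It is a unit away from $p$, where the lattices coincide. It is a unit at $p$, since only one prime lies over $p$. So the two lattices are equal, a contradiction.

\emph{Step 2: the possible monodromies.} Suppose that there are two lines $\ell\ne\ell'$. By Step 1, the image of $\ell'$ in $V_0$ is spanned by a non-zero isotropic vector $\tau$. So $m\ge4$, and $n\le2p$ by Proposition \ref{prop:line}. The remaining cases are $m=4$ with $p\ge5$, and $(p,m)=(3,5),(3,6),(5,5)$.

Suppose that $c_i=c_j$, and let $\tau'$ be obtained from $\tau$ by exchanging these two coordinates. By \eqref{eq:conj}, $\tau'$ also comes from the line of a presentation. Step 1 gives $0=b(\tau,\tau')=\pm c_i(\tau_i-\tau_j)^2$. So $\tau_j$ depends only on $c_j$. By \eqref{eq:vdm}, either $\tau$ takes at least four values, or the $c_j$ have sum zero on each level set. We examine the cases.
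\begin{itemize}
\item If $p=3$, the two level sets have size divisible by $3$. So $(c_j)=(1,1,1,2,2,2)$ and $\tau=\pm(0,0,0,1,1,1)$. This vector is a special zero of $\Phi_1$, by the formula in the proof of Lemma \ref{lem:finite}.
\item Let $(p,m)=(5,5)$. Four distinct $c_j$ would force the fifth to be zero. Otherwise the level sets are a pair $c,-c$ and a triple with values in $\{\pm2c\}$, whose sum is not zero. So this case does not occur.
\item If $m=4$, the $c_j$ are distinct. They are then $c,-c,c',-c'$ with $c'\ne\pm c$. This is immediate for $p=5,7$, and follows from Corollary \ref{cor:orth} and Lemma \ref{lem:finite} for $p\ge11$. The class $\kappa(R_1+R_2-R_3-R_4)$ has $e_i=1$ at $i=\pm1/(2c)$, $e_i=-1$ at $i=\pm1/(2c')$, and $e_i=0$ elsewhere. So it is a non-zero special zero of $\Phi_1$. By Corollary \ref{cor:orth}, it lies in $\tau^\perp=\langle\tau\rangle$.
\end{itemize}
In all cases the $c_j$ come in opposite pairs, and $\theta$ vanishes at a non-zero point of $\ell'$.

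\emph{Step 3.} Exchange the roles of the two presentations. We find that $\theta(t)=0$ for some non-zero $t\in\ell$. By \eqref{eq:conj}, this holds for every choice of $\langle\xi\rangle$ and every non-zero $t$ in the corresponding line. On the other hand, the $c_j$ come in opposite pairs, so $0\in Q$ is not special by \eqref{eq:e}. Evaluation at $0$ is therefore a non-zero functional on $H^0(\cL)$. For each $\xi$ it kills all but one of the eigenvectors $u^*\theta(\,\cdot+t)$. So it is a common eigenvector of the theta group, which contradicts irreducibility.
\end{proof}

\subsection{The exceptional cases}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
If $(p,m)$ is not exceptional, apply Lemma \ref{lem:MT}(a) and Propositions \ref{prop:same} and \ref{prop:genline}. In the exceptional cases, the fibre over a generic $P$ is the set of equivalence classes of presentations of $(P,\sigma)$, modulo the normalizer of $\langle\sigma\rangle$ in $\Aut(P,\Xi)$.

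\emph{The case $(3,4)$.} By Lemma \ref{lem:MT}, the normalizer is $\pm\langle\sigma\rangle$, and it fixes every line in $V$. By Proposition \ref{prop:same}, the degree is the number of lines of presentations.

The lattice $\Lambda=H_1(P,\Z)$ is a unimodular Hermitian $\Z[\zeta]$-lattice of signature $(2,2)$, hence of determinant $1$. So $V\simeq\Lambda/(1-\sigma)\Lambda$ inherits a split symmetric form of rank $4$ over $\F_3$, which has $16$ isotropic lines. For a presentation, $H_1(Q,\Z)$ is the preimage in $\Lambda$ of the orthogonal of $\ell$ for this form. The inclusion $\ell\subset u(Q^\sigma)$ says that $\ell$ is isotropic.

Conversely, the pairs $(P,\ell)$ coming from coverings form a family of dimension $4$. It is therefore dense in the corresponding arithmetic quotient of the domain of $U(2,2)$. So for very general $P$, every line in the $SU(\Lambda)$-orbit of $\ell$ is the line of a presentation. The reflections of $V$ lift to $\Lambda\otimes\Z_3$. By strong approximation \cite[Theorem 7.12]{PR}, $SU(\Lambda)$ surjects onto $SO(V)$, which is transitive on isotropic lines. Hence the degree is $16$.

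\emph{The case $(5,2)$.} By Lemma \ref{lem:MT}, the normalizer is $\pm\langle\sigma,\jmath\rangle$. The involution of any presentation can be chosen to act on $P$ as $\jmath$ or as $-\jmath$. So a presentation has a \emph{sign}. It also has a \emph{type}, according to whether $c_1=\pm1$ or $c_1=\pm2$. The normalizer preserves both. We show that each of the four combinations occurs exactly once.

Let $A^\pm$ be the identity components of the fixed loci of $\pm\jmath$. They are complementary in $P$, so both carry twice a principal polarization, and $\beta$ acts on both. Let $A$ be one of them. The map $A\times A\to P$, $(x,y)\mapsto x+\sigma y$, pulls $\Xi$ back to the polarization $\left(\begin{smallmatrix}2&\beta\\ \beta&2\end{smallmatrix}\right)$. Its degree is thus $N_{\Q(\sqrt5)/\Q}(4-\beta^2)=5$. For a presentation of the given sign, this map factors through $u$, so it is equal to $u$. Hence these presentations correspond to the coverings with $(JC_0,\beta)\simeq(A,\beta)$.

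The pairs $(A,\beta)$ form the irreducible Hilbert modular surface of $\Q(\sqrt5)$. The coverings of either type form a family of dimension $2$ which maps to it generically finitely, because $(JC_0,\beta)$ determines $Q$. So both types occur for each sign.

It remains to prove uniqueness. Put $R=\rho(R_1)=\rho(R_2)$, and choose $l$ with $lc_1=2$. By \eqref{eq:M}, the differentials in $H_l\oplus H_{-l}$ vanish at $R_1$. So $R$ is a zero of an eigendifferential of $\beta$ on the genus $2$ curve $C_0$, and the type determines which one. Thus $R$ is determined up to the hyperelliptic involution. Since $\Gamma(R)=2R$, the divisor $\Gamma(x)$ belongs to $|2R+\beta(x-R)|$, which is a single divisor for general $x$. So $R$ determines $\Gamma$, and therefore the covering. The hyperelliptic involution acts as $-1$ on $A$, so the two choices of $R$ give equivalent presentations. Hence the degree is $4$.
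\end{proof}

\end{document}
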